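\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{result}{Result}

\begin{document}
\allowdisplaybreaks
\title{\bf Exact Rate and Nonlinear Stability of Accretion Onto a Charged Higher-Dimensional Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper treats spherical accretion of a perfect fluid onto a $D$-dimensional Reissner-Nordstr\"om black hole without assuming a cold gas. For every $D\geq4$ and every charge up to the extremal one, we prove that a steady flow regular at the horizon exists, and we give its rate by a min-max formula. The formula covers a wide class of convex causal equations of state. It shows that the rate decreases strictly with charge and yields sharp bounds on the decrease. For polytropes of index $1<\omega\leq2$, the flow is unique and smooth. For $D\geq5$, we prove that it is also nonlinearly asymptotically stable under small spherical perturbations: no shock forms, and the flux through the horizon returns to its steady value.
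\end{abstract}
\textbf{Keywords:} Accretion; Charged black hole; Higher dimensions; Stability.\\
\textbf{PACS:} 04.50.Gh; 04.70.Bw; 47.75.+f.

\section{Introduction}

A black hole (BH) immersed in gas grows by swallowing it. The simplest model of this growth is a steady radial inflow from a medium at rest far away. To use such a model, one needs to know that the flow exists, how its rate depends on the BH, and whether it survives a disturbance.

Bondi \cite{Bondi} solved the Newtonian problem and singled out the transonic flow as the one of greatest rate. Michel \cite{Michel} carried the model over to the Schwarzschild BH. Chaverra and Sarbach \cite{CS} proved existence and uniqueness for a class of four-dimensional static metrics and of fluids that includes polytropes of index $\omega\leq\frac53$. Their metric condition fails for the Reissner-Nordstr\"om (RN) BH once the charge-to-mass ratio reaches $0.8$. Chaverra et al.\ \cite{CMS} treated $\frac53<\omega\leq2$ on the Schwarzschild background. Richards et al.\ \cite{RBS} obtained exact rates there and observed, without proof, that stiff polytropes have a minimum rate.

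For the four-dimensional RN BH, Babichev et al.\ \cite{BCDE} found explicit flows with a linear equation of state (EoS). de Freitas Pacheco \cite{Pacheco} found that charge has little effect on a cold gas but lowers the rate of a relativistic one. G\'omez and Rodr\'iguez \cite{GR} and Barrero-Gonz\'alez and Cruz-Osorio \cite{BC} computed relativistic polytropic rates for selected parameters.

In higher dimensions, Giddings and Mangano \cite{GM} used a Newtonian model, and John et al.\ \cite{JGM} studied a cold polytrope around an uncharged BH. Sharif and Iftikhar \cite{SI} added charge. From a cold-gas approximation with $\omega<\frac53$ and tabulated values, they concluded that charge slows accretion. Later work does not agree on the picture. Yang \cite{Yang} argued that accretion onto a charged BH requires the charge to lie in a restricted window. Das et al.\ \cite{DCP} reported that polytropic flow is not transonic and that the maximum rate of an isothermal fluid grows with charge.

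As for stability, Moncrief \cite{Moncrief} bounded linear perturbations of the Michel flow outside the sonic sphere. Mach and Malec \cite{MM} studied self-gravitating flows numerically and extended the linear argument to a nonzero cosmological constant. Recently, Ohnawa and Suzuki \cite{OS} proved nonlinear asymptotic stability of Newtonian transonic flow in a nozzle of finite length. We know of no such theorem for BH accretion, where the domain is unbounded and outgoing sound has unlimited time to steepen.

Here we prove the conclusion of \cite{SI} in a sharp form, at all temperatures and for a general EoS, and we prove nonlinear stability for $D\geq5$. Section \textbf{2} sets up the equations. Section \textbf{3} derives the exact rate (Result 1), its dependence on charge and dimension (Result 2) and the uniqueness of the critical point (Result 3). Section \textbf{4} establishes stability (Result 4). The last section collects the conclusions and their limits.

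\section{General Formalism for Radial Flow}

With the speed of light set to one, the RN metric in $D\geq4$ dimensions is
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2_{D-2},\quad
f=1-2y+ey^2,\quad y=\frac{\mu}{r^{D-3}},
\end{equation}
where $\mu$ and $q$ are the mass and charge parameters and $e=q^2/\mu^2\in[0,1]$. The horizon lies at $r_+^{D-3}=\mu(1+\sqrt{1-e})$. Its area is $A_H=\Omega_{D-2}r_+^{D-2}$, where $\Omega_{D-2}$ is the area of the unit sphere. On $r\geq r_+$, $f$ increases from $0$ to $1$. We write
\[
m=D-2,\qquad \beta=\frac{D-2}{D-3},\qquad s=1-ey,
\]
and note the identities
\begin{equation}\label{id}
s=\sqrt{1-e+ef}\geq\sqrt f,\qquad 1-f=y(1+s),\qquad rf'=2(D-3)ys .
\end{equation}

The gas is a neutral, isentropic, perfect test fluid with baryon density $n$, energy density $\rho$, pressure $p$ and velocity $u$. Its EoS is given by the enthalpy per baryon $h=(\rho+p)/n$, a smooth positive function of $n>0$ with $dp=n\,dh$. The sound speed $\alpha$ and two related quantities are
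\[
\alpha^2=\frac{d\ln h}{d\ln n},\qquad W=\frac{d\ln\alpha}{d\ln n},\qquad \Gamma=1-\alpha^2+W .
\]
We call the fluid \emph{admissible} if
\begin{equation}\label{adm}
0<\alpha<1,\quad \Gamma>0,\quad \lim_{n\to0}\frac nh=0,\quad \lim_{n\to\infty}(1-\alpha^2)h^2=\infty .
\end{equation}
The first condition is causality. The second is the usual convexity (genuine nonlinearity) condition of relativistic gas dynamics. The fluids $p=w\rho$, $0<w<1$, have $h\propto n^w$ and are admissible. So are the polytropes of section 3.2.

For a steady inflow with $\nu=-u^r$, conservation of baryons and of energy give \cite{Michel,JGM}
\begin{equation}\label{cons}
r^mn\nu=j,\qquad h^2(f+\nu^2)=h_\infty^2,
\end{equation}
where the subscript $\infty$ denotes values at infinity. The accretion rate is $\dot M=\Omega_{D-2}m_bj$, with $m_b$ the baryon mass. A \emph{regular flow} is a solution of (\ref{cons}) with $n,\nu$ continuous and positive on $[r_+,\infty)$ and $n\to n_\infty>0$ as $r\to\infty$.

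\section{Critical Accretion}

In this section we fix an admissible fluid and determine $j$. Eliminating $\nu$ from (\ref{cons}) gives
\begin{equation}\label{B}
j^2=r^{2m}B(f,n),\qquad B(f,n)=n^2\Big(\frac{h_\infty^2}{h^2}-f\Big).
\end{equation}
For the Schwarzschild BH, the right side is the Hamiltonian used in \cite{CMS}. Instead of following its orbits, we maximize it over $n$, as one does for a choked nozzle. We have
\begin{equation}\label{theta}
\partial_nB=2n(\theta-f),\quad \theta(n)=(1-\alpha^2)\frac{h_\infty^2}{h^2},\quad
\frac{d\ln\theta}{d\ln n}=-\frac{2\alpha^2\Gamma}{1-\alpha^2}<0 .
\end{equation}
By (\ref{adm}), $h\to\infty$ and $\theta\to0$ as $n\to\infty$. Since $B(1,0^+)=B(1,n_\infty)=0$, Rolle's theorem gives $\theta=1$ at some density below $n_\infty$. Hence for $0<f\leq1$ the equation $\theta=f$ has a unique root $n_*(f)$, with $n_*(1)<n_\infty$ and $n_*\to\infty$ as $f\to0$. As a function of $n$, $B$ rises from $0$ to its maximum
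\[
\Psi(f)=B(f,n_*)=\frac{n_*^2\alpha_*^2f}{1-\alpha_*^2}
\]
and then falls to $-\infty$. Static observers measure the squared speed $1-fh^2/h_\infty^2$, so a flow is supersonic exactly where $n<n_*$.

Let $\Phi(r)=r^{2m}\Psi(f(r))$. Since $d\Psi/df=-n_*^2$,
\begin{equation}\label{Z}
\frac{r\Phi'}{\Phi}=2m(1-Z),\qquad
Z=\frac{ys(1-\alpha_*^2)}{\beta\alpha_*^2f}=\frac{ys\,h_*^2}{\beta\alpha_*^2h_\infty^2}.
\end{equation}
At infinity $Z\to0$. From $s\geq\sqrt f$ we get $Z\geq yh_*\sqrt{1-\alpha_*^2}/(\beta h_\infty)$, so $Z\to\infty$ at the horizon. (For $e<1$, $h\to\infty$ already suffices for this.) Thus $\Phi$ attains its minimum at some $r_c\in(r_+,\infty)$.

Every regular flow has $j^2\leq\Phi(r)$ for all $r>r_+$. It also has $n<n_*$ near the horizon and $n>n_*$ far away. Hence $n=n_*$ at some radius, where $j^2=\Phi$. This forces $j^2=\min\Phi$.

Conversely, let $j^2=\min\Phi$. Then (\ref{B}) has two continuous roots $n_-\leq n_*\leq n_+$, which meet exactly at the minimizers of $\Phi$. We take $n_-$ for $r\leq r_c$ and $n_+$ for $r\geq r_c$. As $n_\infty$ is a simple zero of $B(1,\cdot)$, the implicit function theorem shows that $n_+\to n_\infty$ and that $n_+$ is smooth in $1/r$ near infinity. Since $\Phi$ decreases near the horizon,
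\[
j^2<\lim_{r\to r_+}\Phi\leq r_+^{2m}\sup_nB(0,n).
\]
The function $B(0,\cdot)$ increases from zero with positive derivative, so (\ref{B}) has a simple finite root $n_H$ at $r=r_+$. This root continues smoothly to nearby radii, where it is $n_-$ because $n_*\to\infty$. The flow is therefore regular. If the minimizer is unique, the branches can be switched only there, and the flow is unique.

Suppose also that $\Phi''(r_c)>0$. By (\ref{theta}), near the critical point $\Psi-B=\xi^2$, where $\xi$ is $n-n_*$ times a smooth positive function. The flow is given by $\xi=\mathrm{sgn}(r-r_c)\,r^{-m}\sqrt{\Phi-j^2}$. The right side is smooth and has positive slope at $r_c$. Hence $n$ is smooth and $(n-n_*)'>0$ at $r_c$, that is,
\begin{equation}\label{trans}
\frac{d}{dr}\big[f-\theta(n)\big]>0\quad\text{at } r=r_c .
\end{equation}
Using (\ref{id}) to take $f$ as the variable, we obtain the following.

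\begin{result}
For $D\geq4$, $0\leq e\leq1$, any admissible fluid and any $n_\infty>0$, a regular flow exists. All regular flows have the same rate,
\begin{align}\label{rate}
\dot M&=\Omega_{D-2}m_b\min_{0<f<1}\left[\mu\,\frac{1+\sqrt{1-e+ef}}{1-f}\right]^{\beta}\sqrt{\Psi(f)},\\
\Psi(f)&=\max_{n>0}\,n^2\Big(\frac{h_\infty^2}{h^2}-f\Big).\nonumber
\end{align}
If $\Phi$ has a single minimizer $r_c$ and $\Phi''(r_c)>0$, the flow is unique and smooth, subsonic for $r>r_c$ and supersonic for $r<r_c$.
\end{result}

At any stationary point of $\Phi$, the equations $Z=1$ and $\theta=f$ are equivalent to the familiar critical conditions
\begin{equation}\label{crit}
\alpha^2=\frac{ys}{\beta\Theta},\qquad h^2\Theta=h_\infty^2,\qquad \Theta:=f+\frac{ys}{\beta}.
\end{equation}
Thus $\nu_c^2=y_cs_c/\beta$. Also $1-\Theta=y(1+s-s/\beta)>0$, so $n_c>n_\infty$.

\subsection{Effect of Charge and Dimension}

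In (\ref{rate}) the fluid enters only through $\Psi$, the charge only through the bracket and the dimension only through $\beta$ and $\Omega_{D-2}$. We keep the EoS, $n_\infty$ and $\mu$ fixed. Because the minimum is attained, a strict inequality that holds for each $f$ passes to $\dot M$.

For each $f$, the bracket is concave and strictly decreasing in $e$. Hence so is $\dot M^{1/\beta}$. It is continuous on $[0,1]$, because $\ln(1+s)$ is continuous in $e$ uniformly in $f$, and it is therefore absolutely continuous. At fixed $f$ we have $\partial_e\ln(1+s)=-y/(2s)$. Comparing $\dot M$ with the expression at a fixed minimizer gives, for almost every $e$,
\begin{equation}\label{law}
\frac{d\ln\dot M}{de}=-\frac{\beta}{2}\,\frac{y_c}{1-ey_c}.
\end{equation}

The rate per unit horizon area is
\[
\frac{\dot M}{A_H}=m_b\min_{0<f<1}\left[\frac{1+s}{(1+\sqrt{1-e})(1-f)}\right]^\beta\sqrt{\Psi(f)} .
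\]
This bracket increases strictly with $e$, since $y/s$ is largest at the horizon. It exceeds $1$, and $\beta$ decreases with $D$. So $\dot M/A_H$ increases with $e$ and decreases with $D$.

Next we compare with the fluid $p=w\rho$. By (\ref{crit}), a critical point satisfies $ys/f=\beta\alpha_c^2/(1-\alpha_c^2)$. With $a_\pm=1\pm\sqrt{1-e}$,
\[
\frac{ys}{f}=\frac12\Big(\frac{a_+y}{1-a_+y}+\frac{a_-y}{1-a_-y}\Big),
\]
which increases from $0$ to $\infty$ on $0<y<y_+=1/a_+$. Let $y_w(e)$ be the root of $ys/f=\beta w/(1-w)$ in this interval. It increases from $0$ to $y_+$ as $w$ goes from $0$ to $1$, and $y_c$ is its value at $w=\alpha_c^2$. By (\ref{law}), the ratio $\dot M(e)/\dot M(0)$ for $p=w\rho$ is
\[
R_w(e)=\exp\Big(-\frac\beta2\int_0^e\frac{y_w(x)\,dx}{1-xy_w(x)}\Big).
\]
The integrand increases with $w$. Bounds on $\alpha_c^2$ for any fluid therefore give bounds on its ratio. By monotone convergence, $R_w\to1$ as $w\to0$ and $R_w\to A_H(e)/A_H(0)$ as $w\to1$.

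For $p=w\rho$ we also have $\Psi\propto f^{-2\kappa}$ with $\kappa=(1-w)/(2w)$, so $\dot M\propto y^{-\beta}f^{-\kappa}$ at $y=y_w$. Inserting $y_w(0)=\beta/(2\kappa+2\beta)$ and $y_w(1)=\beta/(2\kappa+\beta)$ gives
\begin{equation}\label{Rw}
R_w(1)=\frac{(\kappa+\beta/2)^{2\kappa+\beta}}{\kappa^\kappa(\kappa+\beta)^{\kappa+\beta}} .
\end{equation}

\begin{result}
For every admissible fluid, $\dot M^{1/\beta}$ is concave and strictly decreasing in $e$. The quantity $\dot M/A_H$ increases strictly with $e$ and decreases strictly with $D$. For $0<e\leq1$,
\begin{equation}\label{univ}
\Big(\frac{1+\sqrt{1-e}}{2}\Big)^{\frac{D-2}{D-3}}<\frac{\dot M(e)}{\dot M(0)}<1,
\end{equation}
and neither bound can be improved. If $0<w_1\leq\alpha^2\leq w_2<1$ for $n\geq n_\infty$, then
\begin{equation}\label{comp}
R_{w_2}(e)\leq\dot M(e)/\dot M(0)\leq R_{w_1}(e).
\end{equation}
\end{result}

The lower bound in (\ref{univ}), which we denote by $R_1(e)$, is the area law known for the stiff fluid $p=\rho$ \cite{PST,BCDE}.

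\subsection{Polytropic Equation of State}

Now let $p=Kn^\omega$ with $1<\omega\leq2$. Then
\begin{equation}\label{poly}
h=m_b+\frac{\omega Kn^{\omega-1}}{\omega-1},\quad
\alpha^2=(\omega-1)\Big(1-\frac{m_b}{h}\Big),\quad
2W=\omega-1-\alpha^2 .
\end{equation}
Since $W>0$ and $1-\alpha^2\geq m_b/h$, this fluid is admissible. It also satisfies $2W\leq1-\alpha^2$.

We show that $\Phi''>0$ at every stationary point. There is then only one such point, since two strict minima would enclose a maximum. Put $z=ey/s$. From (\ref{id}), (\ref{theta}) and (\ref{Z}),
\[
\frac{d\ln(ys)}{d\ln r}=-(D-3)(1-z),\quad
\frac{d\ln n_*}{d\ln r}=-\frac{mZ}{\Gamma},\quad
\frac{d\ln(h^2/\alpha^2)}{d\ln n}=2(1-\Gamma).
\]
Where $Z=1$, these give $rZ'=D-1+(D-3)z-2m/\Gamma$. Hence $\Phi''>0$ is equivalent to
\begin{equation}\label{nd}
\Gamma\,[D-1+(D-3)z]<2(D-2).
\end{equation}
Since $s^2\geq ef$, we have
\begin{equation}\label{zb}
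z\leq\frac{ys}{f}=\frac{\beta\alpha^2}{1-\alpha^2}.
\end{equation}
The bound $2W\leq1-\alpha^2$ means $\Gamma\leq\frac32(1-\alpha^2)$. So the left side of (\ref{nd}) is at most $\frac32(D-1-\alpha^2)$, and (\ref{nd}) holds whenever $D>5-3\alpha^2$.

Only the case $D=4$, $\alpha^2\leq\frac13$ remains. Here (\ref{zb}) gives $z\leq1$ and $\alpha^2\geq z/(2+z)$. From $1-f=ys(2+z)$ and (\ref{crit}) we get $1/\Theta=1+(3+2z)\alpha^2$. Using (\ref{poly}) and $h/m_b>h/h_\infty=\Theta^{-1/2}$,
\[
W=\frac{\alpha^2}{2(h/m_b-1)}<\frac{1+\sqrt{1+(3+2z)\alpha^2}}{2(3+2z)}\leq\frac1{3+2z}+\frac{\alpha^2}{4}.
\]
It follows that
\[
\frac{4}{3+z}-\Gamma>\frac{3\alpha^2}{4}-\frac{2z(1+z)}{(3+z)(3+2z)}
\geq\frac{z(11+3z-2z^2)}{4(2+z)(3+z)(3+2z)}\geq0,
\]
which is (\ref{nd}).

Finally, by (\ref{poly}), the conditions (\ref{crit}) are equivalent to
\begin{equation}\label{alg}
\omega-1-\frac{ys}{\beta\Theta}=(\omega-1-\alpha_\infty^2)\sqrt\Theta .
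\end{equation}
The critical density follows from $\alpha^2h=\omega Kn^{\omega-1}$.

\begin{result}
Let $0\leq e\leq1$. Suppose that $D\geq4$ and the fluid is a polytrope with $1<\omega\leq2$, or that $D\geq5$ and the fluid is admissible with $2W\leq1-\alpha^2$. Then $\Phi$ has exactly one stationary point, $\Phi''>0$ there, and the regular flow is unique and smooth. For the polytrope, (\ref{alg}) has exactly one root $y_c\in(0,y_+)$, and
\begin{equation}
\dot M=\Omega_{D-2}m_bn_\infty\Big(\frac{\mu}{y_c}\Big)^\beta\nu_c
\left(\frac{\nu_c^2}{\alpha_\infty^2\Theta_c^{3/2}}\right)^{\frac1{\omega-1}},\quad
\nu_c^2=\frac{y_c(1-ey_c)}{\beta}.
\end{equation}
\end{result}

For $D=4$ and $e=0$ this is the rate of \cite{RBS}. Since $\Psi$ increases strictly with $h_\infty$, (\ref{rate}) shows that $\dot M$ increases with $n_\infty$ at fixed $K$. This proves, for $\frac53\leq\omega\leq2$, that the low-density limit found in \cite{RBS} is the infimum of the rate.

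\subsection{Asymptotic Analysis}

We now examine the polytrope when it is hot, when it is cold, and at the horizon. Since $\alpha_\infty^2\leq\alpha^2<\omega-1$ for $n\geq n_\infty$, Result 2 gives
\[
R_{\omega-1}(e)\leq\dot M(e)/\dot M(0)\leq R_{\alpha_\infty^2}(e).
\]
The bounds merge in the hot limit $\alpha_\infty^2\to\omega-1$. Thus $R_{\omega-1}(1)$ is the exact infimum of the ratio over all temperatures and charges. For $D=4$ and $\omega=\frac43$ it is $\frac{16}{27}$. By (\ref{Rw}) it increases with $D$, and for $\omega=1.1$ it exceeds $0.83$ in every dimension. Table 5 of \cite{SI}, in which charge lowers the rate more than tenfold at this index, therefore cannot be correct.

For a cold gas, suppose that $\delta=3D-7-\omega(D-1)>0$, which includes all $\omega<\frac53$. The implicit function theorem applied to (\ref{alg}) at $y=0$ gives $y_c=2(D-2)\alpha_\infty^2/\delta+O(\alpha_\infty^4)$, uniformly in $e$. Integrating (\ref{law}),
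\begin{equation}
\frac{\dot M(e)}{\dot M(0)}=1-\frac{(D-2)^2}{(D-3)\,\delta}\,e\,\alpha_\infty^2+O(\alpha_\infty^4).
\end{equation}

At the horizon, (\ref{cons}) gives $m_bh_\infty n_H/h(n_H)=\dot M/A_H$, and $n/h$ increases with $n$ because $\alpha<1$. By Result 2, the compression $n_H/n_\infty$ and the ideal-gas temperature ratio $T_H/T_\infty=(n_H/n_\infty)^{\omega-1}$ increase strictly with charge and decrease strictly with dimension.

\section{Stability Analysis}

In this section we prove that small spherical perturbations of the flow decay. We assume $D\geq5$, so that $m\geq3$, and that $\Phi$ has a single minimizer with $\Phi''(r_c)>0$. We set $r_+=1$. The letters $c$ and $C$ denote positive constants independent of time and of the perturbation.

We use the acoustic metric of Moncrief \cite{Moncrief} and adapt three tools from the theory of wave equations. They are the red-shift estimate and commutation of Dafermos and Rodnianski \cite{DR}, applied here at the sonic sphere, the multiplier of Morawetz \cite{Morawetz}, and the method of Metcalfe and Sogge \cite{MS} for closing a quasilinear problem by local energy estimates.

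Define a time regular at the horizon by $d\tau=dt+(1-f)dr/f$, and let $a,b$ run over $\tau,r$. Then $g^{\tau\tau}=f-2$, $g^{\tau r}=1-f$, $g^{rr}=f$ and $\det g_{ab}=-1$. The Euler equation says that $u$ lies in the kernel of the two-form $d(hu_adx^a)$. In two dimensions this form must then vanish. So $hu_a=\partial_a\psi$, and the fluid equations reduce to
\begin{equation}\label{pot}
\partial_a\Big(r^m\frac nh\,g^{ab}\partial_b\psi\Big)=0,\qquad h^2=-g^{ab}\partial_a\psi\,\partial_b\psi .
\end{equation}
The steady flow, with potential $\psi_0$, has $u_\tau=-\sqrt{f+\nu^2}$ and $u_r=u_\tau+1/(\nu-u_\tau)$. By section 3, these components and $n$ are smooth functions of $1/r\in[0,1]$. Radial derivatives of such functions are $O(r^{-2})$.

For $\phi=\psi-\psi_0$, Eq.(\ref{pot}) becomes
\begin{equation}\label{ql}
L\phi+k^{ab}\partial_a\partial_b\phi=\mathcal N,\qquad L\phi=r^{-m}\partial_a(r^mG^{ab}\partial_b\phi),
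\end{equation}
where $G^{ab}=\frac nh[g^{ab}+(1-\alpha^{-2})u^au^b]$ is evaluated on the steady flow. Here $k^{ab}=k^{ba}$ and $\mathcal N$ are smooth functions of $(1/r,\partial\phi)$ that vanish at $\partial\phi=0$ to first and second order, respectively.

We have $G^{\tau\tau}\leq-c$ and $G^{rr}=n(f-\theta)/(h\alpha^2)$. Let $\lambda_-<\lambda_+$ be the speeds $dr/d\tau$ of the sound rays, so that
\[
G^{ab}\xi_a\xi_b=G^{\tau\tau}(\xi_\tau+\lambda_+\xi_r)(\xi_\tau+\lambda_-\xi_r).
\]
The inward fluid velocity lies inside the sound cone, and $\lambda_\pm\to\pm\alpha_\infty$ at infinity. With $\lambda_+\lambda_-=G^{rr}/G^{\tau\tau}$ and (\ref{trans}), this gives
\begin{equation}\label{lam}
\lambda_-\leq-c,\qquad \mathrm{sgn}\,\lambda_+=\mathrm{sgn}(r-r_c),\qquad \lambda_+'(r_c)>0 .
\end{equation}

\subsection{Linear Estimate}

Let $\varphi$ be smooth on $[0,\tau_1]\times[1,\infty)$ and vanish for large $r$. We write $\iint$ for the integral over this set with measure $r^mdr\,d\tau$, and put
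\[
\mathcal H(\tau)=\int_1^\infty|\partial\varphi|^2r^mdr,\quad
\mathcal B=\int_0^{\tau_1}|\partial\varphi|^2\big|_{r=1}d\tau,\quad
\mathcal S=\iint r^{-3/2}|\partial\varphi|^2 .
\]
We use Hardy's inequality,
\begin{equation}\label{hardy}
\varphi^2\big|_{r=1}+\int_1^\infty r^{d-2}\varphi^2dr\leq C\int_1^\infty r^d\varphi_r^2\,dr\qquad(d>1),
\end{equation}
with $d=m$ and $d=m-\frac32$.

\emph{A multiplier for bounded regions.} Set
\[
\Delta=\lambda_+-\lambda_-,\quad S^2=\tfrac12r^m|G^{\tau\tau}|\Delta,\quad
\gamma=\frac{S'}{S},\quad v_\pm=\frac S\Delta(\varphi_\tau+\lambda_\mp\varphi_r).
\]
Then $\gamma$ is bounded and $v_+^2+v_-^2$ is comparable to $r^m|\partial\varphi|^2$. Write $\mathcal D_\pm v=\partial_\tau v+\partial_r(\lambda_\pm v)$. The definition of $L$ gives $-r^mL\varphi=\mathcal D_+(Sv_+)+\mathcal D_-(Sv_-)$, and $\varphi_{r\tau}=\varphi_{\tau r}$ gives $\mathcal D_+(v_+/S)=\mathcal D_-(v_-/S)$. Hence
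\[
\mathcal D_\pm v_\pm+\gamma\lambda_\mp v_\mp=-\frac{r^mL\varphi}{2S}.
\]
We multiply by $2A_\pm(r)v_\pm$ and add. With $X\varphi=(A_+v_++A_-v_-)/S$,
\begin{align}\label{I1}
-r^mL\varphi\,X\varphi&=\partial_\tau\sum_\pm A_\pm v_\pm^2+\partial_r\sum_\pm A_\pm\lambda_\pm v_\pm^2+\mathcal K,\\
\mathcal K&=\sum_\pm(A_\pm\lambda_\pm'-A_\pm'\lambda_\pm)v_\pm^2+2\gamma(A_+\lambda_-+A_-\lambda_+)v_+v_- .\nonumber
\end{align}

First take $A_\pm=\pm(\Lambda\lambda_\pm+Y)$ with $Y=\exp(-Nr)$. The constant $\Lambda$ drops out of $\mathcal K$, leaving
\[
\mathcal K=Y\big[(N\lambda_++\lambda_+')v_+^2+(N|\lambda_-|-\lambda_-')v_-^2-2\gamma\Delta v_+v_-\big].
\]
By (\ref{lam}), on $r\geq r_c$ the first coefficient has a positive lower bound independent of large $N$. The second tends to infinity uniformly with $N$. We fix $N$ so that $\mathcal K$ is positive definite on $r\geq r_c$, and then $\Lambda>0$ so that $A_-\geq1$. By continuity, $A_\pm$ and $\mathcal K$ remain positive on $r\geq r_1$ for some $r_1\in(1,r_c)$.

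On $[1,r_1]$ we replace $A_\pm$ by any smooth positive continuations. We then multiply both weights by $\exp(N_1\vartheta)$, where $\vartheta(r)$ is smooth, $\vartheta=0$ for $r\geq r_c$ and $\vartheta'>0$ for $r<r_c$. Apart from the overall factor, this adds $N_1\vartheta'\sum A_\pm|\lambda_\pm|v_\pm^2\geq0$ to $\mathcal K$. For large $N_1$ the new term dominates on $[1,r_1]$.

The final weights satisfy $c\leq A_\pm\leq C$ and make $\mathcal K$ positive definite at every $r\geq1$. Since $\lambda_\pm(1)<0$, the flux term of (\ref{I1}) integrates to at least $c\mathcal B$. The vector field $X$ is bounded together with its derivative, and $X^r=(A_+\lambda_-+A_-\lambda_+)/\Delta$ is negative at $r_c$. We fix a compact interval $I$ around $r_c$ on which $X^r<0$ and $(G^{rr})'>0$.

\emph{A multiplier for large radii.} For functions $\chi(r)$ and $\ell(r)$, and with $Q=G^{ab}\varphi_a\varphi_b$, direct differentiation gives
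\begin{align}\label{I2}
-L\varphi\,(\chi\varphi_r+\ell\varphi)={}&r^{-m}\partial_a(r^mJ^a)+\tfrac12\chi'(G^{rr}\varphi_r^2-G^{\tau\tau}\varphi_\tau^2)\nonumber\\
&+\Big(\ell-\frac{m\chi}{2r}\Big)Q-\tfrac12\chi(G^{ab})'\varphi_a\varphi_b-\tfrac12(L\ell)\varphi^2,
\end{align}
where $J^a=-G^{ab}\varphi_b(\chi\varphi_r+\ell\varphi)+\frac12\delta^a_r\chi Q+\frac12G^{ar}\ell'\varphi^2$.

Take $\chi=1-r^{-1/2}$, and $\ell=m\chi/(2r)$ for large $r$. As $m\geq3$, the function $r^mG^{rr}\ell'$ is negative and decreasing for large $r$. We continue it inward as a smooth nonincreasing function that vanishes for $r\leq2r_c$. This defines $\ell$ on $[1,\infty)$ with $L\ell\leq0$. Since $(G^{ab})'=O(r^{-2})$, the terms after the divergence in (\ref{I2}) add up to at least $cr^{-3/2}|\partial\varphi|^2$ beyond some fixed radius, and to at least $-C|\partial\varphi|^2$ inside it.

By (\ref{hardy}), $\int|J^\tau|r^mdr\leq C\mathcal H$. At $r=1$ we have $|J^r|\leq C(|\partial\varphi|^2+|\varphi||\partial\varphi|)$. By (\ref{hardy}) again, its time integral is at most a small multiple of $\mathcal S$ plus $C\mathcal B$. All unfavourable terms are thus controlled by adding a large multiple of (\ref{I1}). With $\mathcal X=C_0X+\chi\partial_r+\ell$, integration gives
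\begin{equation}\label{I3}
c\,[\mathcal H(\tau_1)+\mathcal B+\mathcal S]\leq CC_0\mathcal H(0)-\iint L\varphi\,\mathcal X\varphi
\end{equation}
for all large $C_0$, with $c$ independent of $C_0$.

\emph{Perturbing the operator.} Suppose now that
\begin{equation}\label{pert}
L\varphi+k^{ab}\varphi_{ab}+\sigma\varphi_r=F,\qquad |k|+|\partial k|\leq\eta\,r^{-3/2},
\end{equation}
where $\sigma(r)\geq0$ is a fixed smooth function supported in $I$. We insert this in (\ref{I3}) and treat the three terms in turn.

On $I$, the coefficient of $\varphi_r$ in $\mathcal X\varphi$ is at most $-cC_0$. Hence
\[
\sigma\varphi_r\,\mathcal X\varphi\leq C\sigma(C_0\varphi_\tau^2+\varphi^2/C_0).
\]
We fix $C_0$ so large that, by (\ref{hardy}), the last term is absorbed by $c\mathcal S$.

For the $k$ term, let $V$ be the vector field $C_0X+\chi\partial_r$. Then
\[
k^{ab}\varphi_{ab}V\varphi=\partial_a\big(k^{ab}\varphi_bV\varphi-\tfrac12V^ak^{bb'}\varphi_b\varphi_{b'}\big)+O\big((|k|+|\partial k|)|\partial\varphi|^2\big).
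\]
We also integrate $k^{ab}\varphi_{ab}\ell\varphi$ by parts once, using $|\ell|+|\ell'|\leq C/r$. By (\ref{hardy}), the total is at most $C\eta[\mathcal H(0)+\mathcal H(\tau_1)+\mathcal B+\mathcal S]$, which is harmless for small $\eta$.

The $F$ term is at most $C\mathcal S^{1/2}(\iint r^{3/2}F^2)^{1/2}$. The same argument applies on every shorter time interval. So for small $\eta$, (\ref{pert}) implies
\begin{equation}\label{lin}
\sup_{[0,\tau_1]}\mathcal H+\mathcal S\leq C\Big[\mathcal H(0)+\iint\big(r^{3/2}F^2+\sigma\varphi_\tau^2\big)\Big].
\end{equation}

\subsection{Nonlinear Evolution}

Take smooth data that agree with the steady flow for large $r$, and normalize $\phi$ to vanish there. Both sound rays leave the domain at $r=1$, so no boundary condition is needed. By the standard local theory of quasilinear hyperbolic systems \cite{Majda}, there is a unique smooth solution with finite propagation speed. It continues as long as $\partial\phi$ stays small and $\partial^2\phi$ stays bounded.

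For $i=1,2,3$, let $U_i^2$ be the sum of squares of the derivatives of $\phi$ of orders one to three that contain at most $i$ radial derivatives. Put $U=U_3$ and
\[
E(\tau)=\int_1^\infty U^2r^mdr,\qquad
\mathcal E_i=\sup_{[0,\tau_1]}\int_1^\infty U_i^2r^mdr+\iint r^{-3/2}U_i^2 .
\]
For small data, (\ref{ql}) bounds $E(0)$ by a multiple of the squared $H^2(r^mdr)$ norm of the initial perturbation of $(n,\nu)$.

Assume that $E\leq\eta^2$ on $[0,\tau_1]$, with $\eta$ small. The inequality $r^m\varphi^2\leq\int_1^\infty(\varphi^2+\varphi_r^2)r^mdr$ gives
\begin{equation}\label{sob}
|\partial\phi|+|\partial^2\phi|\leq C\eta\,r^{-m/2}\leq C\eta\,r^{-3/2}.
\end{equation}
The last step uses $D\geq5$. Thus $k$ satisfies the bound in (\ref{pert}) with $C\eta$ in place of $\eta$.

Let $\varphi=\partial_r^i\partial_\tau^l\phi$ with $i+l\leq2$. Differentiating (\ref{ql}) gives
\[
L\varphi+k^{ab}\varphi_{ab}+i(G^{rr})'\varphi_r=F_0+F_1 .
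\]
Each nonlinear term, collected in $F_1$, has a factor controlled by (\ref{sob}), so $|F_1|\leq C\eta r^{-3/2}U$. The remaining linear commutator $F_0$ vanishes for $i=0$ and obeys $|F_0|\leq Cr^{-2}U_i$ for $i=1,2$.

For $i=0$, estimate (\ref{lin}) with $\sigma=0$ gives
\[
\mathcal E_1\leq C[E(0)+\eta^2\mathcal E_3].
\]
For $i=1,2$ we take $\sigma=i\zeta(G^{rr})'$, where $\zeta\geq0$ is a cutoff supported in $I$ and equal to one near $r_c$. On the support of $1-\zeta$ we have $|G^{rr}|\geq c$. There we apply $\partial_r^{i-1}\partial_\tau^l$ to (\ref{ql}) and solve for $\varphi_r$, which gives $|\varphi_r|\leq C(U_i+\eta U)$. So (\ref{pert}) holds with $|F|\leq C(r^{-2}U_i+\eta r^{-3/2}U)$. Since $|\varphi_\tau|\leq U_i$, estimate (\ref{lin}) gives
\[
\mathcal E_{i+1}\leq C[E(0)+\mathcal E_i+\eta^2\mathcal E_3],\qquad i=1,2 .
\]

For a fixed small $\eta$, these three inequalities yield $\mathcal E_3\leq CE(0)$, with $C$ independent of $\tau_1$. If $E(0)$ is small enough, this improves the assumption to $E\leq\eta^2/2$. By continuity the bound persists, and by (\ref{sob}) the solution is global.

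To obtain decay, let $P(\tau)=\int_1^\infty r^{m-3/2}(|\partial\phi|^2+|\partial^2\phi|^2)dr$. The bound on $\mathcal E_3$ shows that $P$ and $dP/d\tau$ are integrable on $(0,\infty)$. Hence $P\to0$, and $\sup_r|\partial\phi|^2\leq CP\to0$.

\begin{result}
Let $D\geq5$ and $0\leq e\leq1$. Let the fluid be admissible, and suppose that $\Phi$ has a single minimizer with $\Phi''(r_c)>0$. By Result 3, this includes every polytrope with $1<\omega\leq2$ and every fluid $p=w\rho$ with $0<w<1$, for any $n_\infty$. Then there are $\epsilon,C>0$ such that every smooth, spherically symmetric, isentropic perturbation of bounded support with $E(0)\leq\epsilon^2$ gives a smooth solution on $\tau\geq0$, $r\geq r_+$, and
\[
\sup_{\tau\geq0}E(\tau)+\int_0^\infty\!\!\int_{r_+}^\infty r^{m-3/2}U^2\,dr\,d\tau\leq CE(0).
\]
As $\tau\to\infty$, $n$ and $\nu$ converge uniformly to the steady flow, and the mass flux through the horizon converges to (\ref{rate}).
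\end{result}

For an ideal gas one may also perturb the entropy, that is, the constant $K$, in a region $r\leq R$. Entropy is constant along flow lines, and all steady flow lines starting in this region cross the horizon within a finite time. By continuous dependence on the data over that time, a sufficiently small perturbation stays smooth and small until the exterior is isentropic. Result 4 then applies, with a smallness threshold that depends on $R$.

\section{Concluding Remarks}

We have reduced steady accretion onto the $D$-dimensional RN BH to the minimization (\ref{rate}). A regular transonic flow exists for every charge up to the extremal one. In particular, the charge window proposed in \cite{Yang} is not needed, and polytropes do have the transonic flows that were not found in \cite{DCP}.

With the mass and the distant gas held fixed, charge always lowers the rate, as concluded in \cite{SI}. The reduction factor is always less than $2^{(D-2)/(D-3)}$, and for a cold gas with $\omega<\frac53$ the relative change is only of order $\alpha_\infty^2$. The horizon area falls faster than the rate, so the gas reaches a charged horizon denser and hotter. For $D\geq5$ the steady flow attracts all nearby spherical flows. This includes the extremal BH, because the estimates rest on the red-shift at the sonic sphere, which does not degenerate at $e=1$.

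The fluid has been taken to be neutral and without self-gravity, and we have not treated non-spherical perturbations. Results 1--3 include $D=4$, but Result 4 does not, since the decay $r^{-1}$ that (\ref{sob}) gives there is too slow for our argument. Small sound waves in three space dimensions can steepen into shocks \cite{Chr}. We therefore expect global smoothness to fail for $D=4$, although we have not proved this.

\end{document}
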